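\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bG}{\bm{G}}

\title{Deterministic CNF search via the first falsified clause}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

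\begin{abstract}
Servedio and Tan showed that if an $\eps$ fraction of all assignments satisfy an $n$-variable $M$-clause CNF formula, then one of them can be found deterministically in time $(Mn/\eps)^{\tilde O(\lambda)^2}$, where $\lambda=\log\log(Mn)+\log(1/\eps)$. We give a short proof of this theorem, with the smaller exponent $O(\lambda\log^2\lambda)$. The only result we import is the standard construction of almost $k$-wise independent bits. In particular we do not assume an approximate counting algorithm, a pseudorandom generator for CNFs, or a sparsification theorem. Both the search and the counting that guides it come from one lemma, proved by an encoding argument, which says that a suitable pseudorandom restriction barely changes the distribution of the first falsified clause.
\end{abstract}

\section{Introduction}

Random sampling quickly finds an element of any large set whose members are easy to recognize. A central aim of unconditional derandomization is to do the same without randomness when the set has a simple description. Sets described by CNF formulas have been a test case since the work of Ajtai and Wigderson \cite{AW85}.

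\paragraph{The problem.}
In the \emph{CNF search problem} the input is a CNF formula $F$ with $n$ variables and $M$ clauses, satisfied by at least $\eps2^n$ assignments, and the task is to produce one of them deterministically. Throughout we write
\[
\lambda:=\log\log(Mn)+\log(1/\eps).
\]

\subsection{Prior results and related work}

\paragraph{Approximate counting.}
Luby and Veli\v{c}kovi\'c \cite{LV96} estimated the fraction of satisfying assignments by hashing the variables into buckets, discarding the clauses that crowd into one bucket, and running a pseudorandom generator (PRG) for narrow formulas on each bucket. Gopalan, Meka and Reingold \cite{GMR13} supplied a better PRG and obtained additive error $\eps$ in time $(Mn/\eps)^{\tilde O(\lambda)}$. Their PRG rests on a sparsification theorem, proved with quasi-sunflowers, and on the theorem of \cite{DETT10} that small-bias distributions fool small CNFs. The latter builds in turn on Bazzi's theorem and on Fourier concentration.

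\paragraph{The work of Servedio and Tan.}
Answering a question of Trevisan, Servedio and Tan \cite{ST17} solved the search problem in time $(Mn/\eps)^{\tilde O(\lambda)^2}$. Their algorithm repeatedly fixes a block of variables, choosing from a short list of restrictions the one with the best estimated count. The proof uses three theorems of \cite{GMR13}: the counting algorithm, the PRG, and a pseudorandom switching lemma.

\paragraph{Later work.}
Kelley \cite{Kel21} showed that H\aa stad's switching lemma \cite{Has86} needs only bounded independence in the choice of live variables; see also Lyu \cite{Lyu22}. Kelley's lemma can replace the second and third of the theorems just listed, and this substitution already brings the exponent down to $\tilde O(\lambda)$. It leaves in place the counting algorithm, however, and with it all the machinery described above. Our contribution is a proof without that machinery. The recent preprint \cite{LZ26} concerns short point lists for CNFs. We do not use it and have not compared its bounds with ours, and we do not claim that our running time is the best known.

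\subsection{Our main result and approach}

\begin{theorem}\label{thm:main}
Given an $M$-clause CNF formula $F$ over $\zo^n$ with at least $\eps2^n$ satisfying assignments, one can deterministically find a satisfying assignment in time
\[
(Mn/\eps)^{O(\lambda\log^2\lambda)}.
\]
\end{theorem}

Since $\lambda\log^2\lambda=O(\lambda^2)$, this contains the main theorem of \cite{ST17} for all $M$, $n$ and $\eps$.

\paragraph{One lemma, used twice.}
Suppose that $F$ has width $c$. Choose a pseudorandom set $\bS$ containing about a $1/(16c)$ fraction of the variables, give these pseudorandom values, and give the others uniform values. Lemma~\ref{lem:first} says that the \emph{index of the first falsified clause} then has almost the same distribution as under a uniform assignment, even to an observer who knows $\bS$.

For the search we only need to know whether some clause is falsified. The lemma then provides a short list of restrictions, one of which fixes many variables and nearly preserves the fraction of satisfying assignments.

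For counting we use the index itself. After a number of such restrictions, any given clause has very probably lost half of its variables. The first falsified clause is almost independent of the sets that were chosen, so it too has very probably lost half of its variables. We may therefore delete all the clauses that have not, with no union bound over clauses. This halves the width. Repeated halving, one bucket at a time, turns the formula into a constant whose expectation is the desired estimate.

\paragraph{Sources of the ideas.}
The greedy outer loop is that of \cite{ST17}, and iterated pseudorandom restrictions go back to \cite{AW85}. Lemma~\ref{lem:first} is a variant of Kelley's lemma \cite{Kel21}. We prove it by Razborov's encoding method \cite{Raz95}, phrased in terms of a query procedure as in \cite{Lyu22}. Encoding arguments about the first satisfied term of a decision list also appear in \cite{LWZ20}. The bucketing step is from \cite{LV96}, with parameters as in \cite{GMR13}. The part we believe to be new is the halving argument (Lemma~\ref{lem:halve}), which lets the switching lemma do the counting as well.

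\subsection{Organization of this paper}

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:first} proves the lemma on the first falsified clause. We apply it to counting in Section~\ref{sec:count} and to one stage of the search in Section~\ref{sec:stage}. Section~\ref{sec:done} proves Theorem~\ref{thm:main}.

\section{Background and setup}\label{sec:setup}

Logarithms are to base 2, random objects are in boldface, and $\dtv$ is total variation distance. The string $\bx$ is always uniform in $\zo^n$ and independent of all other random choices.

A CNF $F$ is an ordered list of clauses $C_1,\dots,C_M$, none of which mentions a variable twice. An empty clause is false. The \emph{bias} of $F$ is $\mu(F):=\Pr[F(\bx)=1]$. We define
\[
\first(F,x):=\min\{i: x\text{ falsifies }C_i\},
\]
with $\first(F,x)=\infty$ when $F(x)=1$.

For $S\subseteq[n]$ and $y\in\zo^n$, the restriction $F\uhr(S,y)$ is obtained by substituting $y_i$ for $x_i$ for each $i\in S$, discarding satisfied clauses and erasing false literals. We still regard it as a formula over $\zo^n$, and surviving clauses keep their indices. Thus
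\[
\first(F\uhr(S,y),x)=\first\big(F,(y_S,x_{[n]\setminus S})\big).
\]
For $B\subseteq[n]$, the \emph{$B$-width} of $F$ is the largest number of variables of $B$ in a single clause, and the \emph{width} is the $[n]$-width. Neither restricting nor deleting clauses can increase the $B$-width.

The following is the only outside result that we use.

\begin{fact}[Almost independent colorings \cite{NN93,AGHP92}]\label{fact:color}
Let $r\ge1$ and let $k$ be a power of two. There is a random function $\bg:[n]\to[k]$, computable in time $\poly(n,r,\log 2k)$ from a uniform seed of $O(r\log(2k)+\log\log n)$ bits, under which any $s\le r$ distinct points take any prescribed values with probability $(1\pm2^{-r})k^{-s}$.
\end{fact}

We call $\bg$ an \emph{$(r,k)$-coloring}. The cited papers generate $N$ bits from a seed of length $O(R+\log(1/\gamma)+\log\log N)$ so that every pattern on at most $R$ of the bits has probability within $\gamma$ of its uniform probability. Fact~\ref{fact:color} is the case $N=n\log k$, $R=r\log k$, $\gamma=(2k)^{-r}$.

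\paragraph{Simplifying assumptions.}
We may assume that $n\ge4$, $M\ge1$ and $\eps\le1/2$, so that $\lambda\ge2$. We may also assume that $\eps$ is known. Indeed, our algorithm halts within its time bound whether or not the promise holds, so we can run it with $\eps=1/2,1/4,\dots$ until its output satisfies $F$. Finally, as in \cite{ST17}, we can bound the width.

\begin{observation}[Shortening clauses]\label{obs:trim}
Erase literals from each clause of $F$ that has more than $w$ of them until exactly $w$ remain. Every assignment satisfying the new formula satisfies $F$, and the bias drops by at most $M2^{-w}$.
\end{observation}

\begin{proof}
Erasing literals only makes a clause harder to satisfy. An assignment that is lost falsifies one of the at most $M$ shortened clauses, each of which is false with probability $2^{-w}$.
\end{proof}

\section{A switching lemma for the first falsified clause}\label{sec:first}

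All our restrictions are drawn from the following distribution.

\begin{definition}[Steps]\label{def:step}
Let $B\subseteq[n]$, and let $1\le c\le t$ be integers with $t\ge2$. Let $K$ be the power of two in $[16c,32c)$. A \emph{$(B,c,t)$-step} is a pair $(\bS,\by)$, where $\bS=\{i\in B:\bg(i)=1\}$ for a $(2t,K)$-coloring $\bg$, and $\by$ is an independent $(2t,2)$-coloring, read as a string in $\zo^n$.
\end{definition}

A step uses $O(t\log t+\log\log n)$ random bits. If $T\subseteq B$ has size $u\le c$, then the first two terms of inclusion--exclusion give
\begin{equation}\label{eq:hit}
\Pr[\bS\cap T\ne\emptyset]\ \ge\ \frac{15}{16}\cdot\frac uK-\frac{17}{16}\cdot\frac{u^2}{2K^2}\ \ge\ \frac{0.9\,u}{K}\ \ge\ \frac u{40c}.
\end{equation}

\begin{lemma}[A step preserves the first falsified clause]\label{lem:first}
Let $F$ have $B$-width at most $c$, and let $(\bS,\by)$ be a $(B,c,t)$-step. For each fixed $S\subseteq B$ put
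\[
\Delta(S):=\dtv\big(\first(F\uhr(S,\by),\bx),\ \first(F,\bx)\big).
\]
Then $\E[\Delta(\bS)]\le2^{-t}$.
\end{lemma}

\begin{proof}
Given $S$ and $x$, the following \emph{scan} computes $\first(F,x)$. At the start the variables in $S$ are hidden and the rest are visible. Go through the clauses in order. If the current clause has a true literal on a visible variable, move on. Otherwise \emph{open} it, by making all its hidden variables visible. If it now has a true literal, move on; if not, halt and output its index. If the clauses run out, output $\infty$.

Call $x$ \emph{$S$-long} if the scan uncovers at least $t$ variables, and let $\beta(S):=\Pr[\bx\text{ is $S$-long}]$.

\medskip\noindent\emph{Short scans are fooled.}
Fix $S$ and the values outside $S$. The scan is then a decision tree in the variables of $S$. The inputs that are not $S$-long split into disjoint subcubes, each fixing fewer than $t$ variables, on each of which the output is constant. The string $\by$ lands in each such subcube with at least $1-4^{-t}$ times the uniform probability. Averaging over the values outside $S$, we get for every $i$, including $i=\infty$,
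\[
\Pr[\first(F\uhr(S,\by),\bx)=i]\ \ge\ (1-4^{-t})\Pr[\first(F,\bx)=i\text{ and $\bx$ is not $S$-long}].
\]
So the two distributions have common mass at least $(1-4^{-t})(1-\beta(S))$, and $\Delta(S)\le4^{-t}+\beta(S)$.

\medskip\noindent\emph{Long scans are rare.}
Suppose that $x$ is $S$-long, and interrupt the scan just after the opening that brings the number of uncovered variables to $t$ or more. Let $D_1,\dots,D_\ell$ be the clauses opened so far, and let $T_j$ be the set uncovered by opening $D_j$. The sets $T_j$ are disjoint and have size at most $c$. They are nonempty, because an opening that uncovers nothing halts the scan. Their union $T\subseteq S$ satisfies $t\le|T|<2t$. Call a pair $(x,T)$ a \emph{witness} if it arises in this way from some $S\subseteq B$.

We claim that at most $2^n(4c)^s$ witnesses have $|T|=s$. Given a witness, fix an $S$ from which it arises. For $1\le j\le\ell+1$, obtain $z^j$ from $x$ by resetting, for every $i\ge j$, the variables of $T_i$ so that the literals of $D_i$ on them are false. In particular $z^{\ell+1}=x$. Then
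\begin{equation}\label{eq:decode}
D_j\text{ is the first clause falsified by }z^j\qquad(1\le j\le\ell).
\end{equation}
Indeed, $z^j$ agrees with $x$ on the variables that were visible just before $D_j$ was opened. Every earlier clause has a true literal on one of these variables, while $D_j$ has none. The remaining literals of $D_j$ lie on $T_j$, where $z^j$ makes them false.

Encode the witness by $z^1$ together with a list of $s$ entries, one for each variable of $T_1$, then one for each variable of $T_2$, and so on. The entry for a variable of $T_j$ gives its position among the at most $c$ variables of $B$ in $D_j$, its value in $x$, and a bit marking whether it is the last entry for $T_j$. There are at most $2^n(4c)^s$ encodings. They can be decoded without knowing $S$: by \eqref{eq:decode} the string $z^j$ determines $D_j$, and the next entries then determine $T_j$ and the values of $x$ on $T_j$, hence $z^{j+1}$. At the end we have recovered $x$ and $T$, which proves the claim.

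If $x$ is $S$-long then $T\subseteq S$ for some witness $(x,T)$. A fixed set of $s<2t$ variables lies inside $\bS$ with probability at most $2(16c)^{-s}$. Therefore
\[
\E[\beta(\bS)]\ \le\ 2^{-n}\sum_{\text{witnesses }(x,T)}\Pr[T\subseteq\bS]\ \le\ \sum_{s=t}^{2t-1}(4c)^s\cdot2(16c)^{-s}\ \le\ 3\cdot4^{-t}.
\]
Altogether $\E[\Delta(\bS)]\le4\cdot4^{-t}\le2^{-t}$.
\end{proof}

\section{Approximate counting via width halving}\label{sec:count}

Since $\bS$ is independent of $(\by,\bx)$, Lemma~\ref{lem:first} says exactly that the pairs $(\bS,\first(F\uhr(\bS,\by),\bx))$ and $(\bS,\first(F,\bx))$ are within total variation distance $2^{-t}$. We now use it in this form.

\begin{lemma}[Halving the width]\label{lem:halve}
Let $F$ have $B$-width at most $c$. Restrict $F$ by $m:=160t$ independent $(B,c,t)$-steps in turn, and then delete every clause that still has more than $c/2$ variables in $B$. The resulting formula $\bF'$ has $B$-width at most $\lfloor c/2\rfloor$, and
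\[
\big|\E[\mu(\bF')]-\mu(F)\big|\le161\,t\,2^{-t}.
\]
\end{lemma}

\begin{proof}
The width bound holds by construction. Let $(\bS_j,\by_j)$ be the $j$-th step, and put $\bF_0=F$, $\bF_j=\bF_{j-1}\uhr(\bS_j,\by_j)$ and $\vec{\bS}=(\bS_1,\dots,\bS_m)$. Condition on all steps except the $j$-th. This fixes $\bF_{j-1}$, so Lemma~\ref{lem:first} shows that $(\vec{\bS},\first(\bF_j,\bx))$ and $(\vec{\bS},\first(\bF_{j-1},\bx))$ are within distance $2^{-t}$. Averaging over the conditioning and summing over $j$ gives
\begin{equation}\label{eq:hybrid}
\dtv\Big(\big(\vec{\bS},\first(\bF_m,\bx)\big),\ \big(\vec{\bS},\first(F,\bx)\big)\Big)\le m2^{-t}.
\end{equation}

Call an index $i\in[M]$ \emph{wide} if more than $c/2$ variables of $C_i$ lie in $B\setminus(\bS_1\cup\dots\cup\bS_m)$. This depends only on $\vec{\bS}$, and every clause deleted from $\bF_m$ has a wide index. By \eqref{eq:hit}, each step meets a given set of more than $c/2$ of the $B$-variables of $C_i$ with probability at least $1/80$. There are at most $2^c$ such sets, so a fixed $i$ is wide with probability at most $2^ce^{-m/80}\le2^{-t}$. As $\first(F,\bx)$ is independent of $\vec{\bS}$, it too is wide with probability at most $2^{-t}$.

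Finally,
\[
\first(\bF_m,\bx)=\infty\quad\Longrightarrow\quad\bF'(\bx)=1\quad\Longrightarrow\quad\first(\bF_m,\bx)\text{ is $\infty$ or wide}.
\]
Applying \eqref{eq:hybrid} to the two outer events gives $\mu(F)-m2^{-t}\le\E[\mu(\bF')]\le\mu(F)+(m+1)2^{-t}$.
\end{proof}

Halving is cheap when $t$ is small, but it requires $c\le t$. We arrange this by splitting the variables into buckets.

\begin{theorem}[Approximate counting]\label{thm:count}
Let $w\ge\log n$ be an integer, let $0<\delta\le1/2$, and put $t:=2\lceil\log(w/\delta)\rceil+16$. The bias of an $M$-clause CNF $F$ of width at most $w$ can be computed deterministically, to within $\pm\delta$, in time $\poly(M,n)\cdot2^{O((w+t)t\log^2t)}$.
\end{theorem}

\begin{proof}
Let $k\ge1$ be the least power of two with $k\ge6w/t$. Then $k\le w$ and $kt\le12w+t$. Consider the following random experiment.
\begin{enumerate}
\item Draw a $(t,k)$-coloring $\bh$, and delete every clause that has more than $t$ variables of one color. Call the result $\bG$.
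\item For each color class $B$ of $\bh$ in turn, apply Lemma~\ref{lem:halve} to the current formula with $c=t,\lfloor t/2\rfloor,\lfloor t/4\rfloor,\dots,1$, using fresh randomness each time.
\end{enumerate}
At the end no clause contains a variable, so the final formula is a constant, $0$ or $1$. The algorithm goes through all seeds and outputs the expectation of this constant.

In item 1, a fixed clause is deleted with probability at most
\[
k\binom wt\cdot2k^{-t}\le2k\Big(\frac{ew}{tk}\Big)^t\le2k2^{-t}.
\]
We can have $\bG(x)\ne F(x)$ only if the first clause of $F$ falsified by $x$ is deleted. Hence $|\E[\mu(\bG)]-\mu(F)|\le2k2^{-t}$. Item 2 performs $k(\lfloor\log t\rfloor+1)\le kt$ halvings, each of which moves the expected bias by at most $161t2^{-t}$. The total error is thus at most $163wt^22^{-t}$. This is at most $\delta$, because $t^2\le2^{t/2}$ and $2^{t/2}\ge256w/\delta$.

Since $t\ge\log w\ge\log\log n$, the coloring $\bh$ uses $O(t^2)$ random bits, and each of the $O(kt\log t)$ steps uses $O(t\log t)$. The whole seed has length $O(kt^2\log^2t)=O((w+t)t\log^2t)$.
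\end{proof}

\section{Finding a bias-preserving restriction}\label{sec:stage}

A single step with $c=t=w$ supplies the candidates for one stage of the search.

\begin{corollary}[One stage of the search]\label{cor:stage}
Let $w$ and $\delta$ be as in Theorem~\ref{thm:count}, let $F$ have width at most $w$, and let $B\subseteq[n]$ be nonempty. With $2^{O(w\log w)}$ calls to the algorithm of Theorem~\ref{thm:count}, one can find $S\subseteq B$ and $y\in\zo^n$ such that
\[
|S|\ge\frac{|B|}{80w}\qquad\text{and}\qquad\mu(F\uhr(S,y))\ge\mu(F)-80w2^{-w}-2\delta.
\]
\end{corollary}

\begin{proof}
Call $S$ \emph{large} if $|S|\ge|B|/(80w)$. List the $2^{O(w\log w)}$ outcomes $(S,y)$ of a $(B,w,w)$-step. For each one with $S$ large, estimate $\mu(F\uhr(S,y))$ to within $\pm\delta$, and return the one with the highest estimate.

By \eqref{eq:hit} we have $\E[|\bS|]\ge|B|/(40w)$. Since $|\bS|\le|B|$, it follows that $\bS$ is large with probability at least $1/(80w)$. By Lemma~\ref{lem:first}, some large $S$ in the support therefore has $\Delta(S)\le80w2^{-w}$. The bias is the probability that $\first$ equals $\infty$, so for this $S$
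\[
\E[\mu(F\uhr(S,\by))]\ge\mu(F)-80w2^{-w}.
\]
Some outcome $y$ of $\by$ does at least as well as this average, and the pair we return is worse than $(S,y)$ by at most $2\delta$.
\end{proof}

\section{Putting the pieces together}\label{sec:done}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
w:=2\lceil\log(Mn/\eps)\rceil+40\qquad\text{and}\qquad\delta:=\frac{\eps}{640w^2}.
\]
Shorten the clauses to width at most $w$ by Observation~\ref{obs:trim}, which leaves the bias at least $3\eps/4$. Start with $B=[n]$. While $B$ is nonempty, find $(S,y)$ by Corollary~\ref{cor:stage}, assign the variables in $S$ according to $y$, restrict the formula accordingly, and remove $S$ from $B$. Output the resulting assignment.

Each stage shrinks $B$ by a factor of $1-1/(80w)$ or better. Since $ne^{-w}<1$, there are at most $80w^2$ stages. Together they lower the bias by at most
\[
80w^2\big(80w2^{-w}+2\delta\big)=6400w^32^{-w}+\frac\eps4\le\frac\eps2,
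\]
where we used $w^3\le2^{w/2}$ and $2^{-w/2}\le2^{-20}\eps$. The final formula has no variables and has positive bias, so it is the constant $1$. Hence the output satisfies the shortened formula, and therefore $F$.

For the running time, note that $\log w=O(\lambda)$, and that the parameter $t=O(\log(w/\eps))$ of Theorem~\ref{thm:count} is both $O(\lambda)$ and $O(w)$. The algorithm thus makes $2^{O(w\lambda)}$ calls to the counting algorithm, each taking time $\poly(M,n)\cdot2^{O(w\lambda\log^2\lambda)}$. As $2^w=(Mn/\eps)^{O(1)}$, the total is $(Mn/\eps)^{O(\lambda\log^2\lambda)}$.
\end{proof}

\end{document}
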